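\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbU}{\mathbb U}
\newcommand{\bbD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\HH}{\mathrm H}
\newcommand{\pH}{{}^p\!H}
\newcommand{\Db}{D^b_c}
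\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Std}{Std}

\title[Effective stratified vanishing on $\Gm^d$]{Effective stratified vanishing and a power saving in equidistribution on $\Gm^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Betti numbers of the Kummer twists of an $\ell$-adic complex of complexity $C$ on $\Gm^d$ are constant on the strata of a toric arrangement of degree $O_d(C)$. For a perverse sheaf, the components of codimension $e$ of the $i$-th cohomology jump locus have total degree $O_d(C^{e-i+1})$, and each of these exponents is attained. This makes the structure theorem of Gabber--Loeser effective. It implies the uniform point counts of Bah--Shuddhodan, with constants linear in $C$.

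We also bound the complexity of the objects of a tannakian convolution category polynomially in their tensor degree. This gives a power saving in the equidistribution theorem on $\Gm^d$, uniformly in the characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix distinct primes $p$ and $\ell$, an algebraically closed field $\Omega$ of characteristic $p$, and the torus $T=\Gm^d$ over $\Omega$. Write $\hT$ for the group of continuous $\Ql^\times$-valued characters of its tame fundamental group. Each $\chi\in\hT$ gives a Kummer sheaf $\cL_\chi$, and each $K\in\Db(T,\Ql)$ has twists $K_\chi=K\otimes\cL_\chi$. When $K$ comes from a finite field $k=\mathbb F_q$, the cohomology of these twists computes the sums of the trace function of $K$ against the characters of $T(k)$.

Let $\Delta(K)\subseteq\hT$ be the set of $\chi$ for which
\[
 \varphi_{K,\chi}\colon R\Gamma_c(T,K_\chi)\longrightarrow R\Gamma(T,K_\chi)
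\]
fails to be an isomorphism. For a perverse sheaf $A$ and $1\le i\le d$, put
\[
 \cV_i(A)=\{\chi\in\hT:\HH^i_c(T,A_\chi)\ne0\ \text{or}\ \HH^{-i}(T,A_\chi)\neq0\}.
\]
The groups $\HH^{-i}_c$ and $\HH^i$ vanish by Artin's theorem, so this is the locus $\cV_{d,i}(A)$ of \cite{BS26}. The closest earlier results are the following.

\begin{enumerate}[(a)]
\item By Gabber--Loeser \cite[Th.~4.1.1$'$, Th.~6.3.3]{GL96}, finitely many translated cotori of codimension one cover $\Delta(K)$, and finitely many of codimension at least $i$ cover $\cV_i(A)$. Their proof assumed resolution of singularities, which Forey--Fres\'an--Kowalski replaced by alterations \cite[Th.~2.12, Cor.~2.16]{FFK21}. Related linearity theorems are due to Esnault--Kerz \cite{EK21} and Liu--Maxim--Wang \cite{LMW18}, and relative versions to Zurbuchen \cite{Zur26}. These results are qualitative.

\item Bah--Shuddhodan \cite[Ths.~1.1--1.3]{BS26} bounded the number of characters of $T(k)$ in $\Delta(K)$ and in $\cV_i(A)$ by $\Phi_d(C)q^{d-1}$ and $\Psi_d(C)q^{d-i}$. Here $C$ bounds Sawin's complexity, and the growth of $\Phi_d$ and $\Psi_d$ is not specified. They do not bound the cotori. They explain that doing so along the lines of \cite[Rem.~2.4]{FFK21} would need an effective theory of alterations.

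\item The point counts in (b) extend Katz's equidistribution theorem \cite[Th.~28.1]{Kat12} to all $d$ \cite[Cor.~1.4]{BS26}, with no stated rate. For $d=1$, Kowalski--Untrau \cite[Th.~4.11]{KU25} obtained a logarithmic rate in the Wasserstein distance. The loss comes from a complexity bound that is exponential in the highest weight, and they ask whether that bound can be improved.
\end{enumerate}

We bound the number and the degrees of the cotori in (a), with optimal exponents. This contains (b). We then replace the exponential bound in (c) by a polynomial one, in every dimension.

\subsection{Statements}

We write $c(K)$ for Sawin's complexity (\S\ref{sec:complexity}). Unless further parameters are named, implied constants depend only on $d$. In particular they do not depend on $\Omega$, $p$ or $\ell$.

\subsubsection{Effective stratified vanishing}

Choose a topological generator $\tau$ of $\pi_1^{\mathrm t}(\Gm)$. Evaluation at $\tau$ identifies $\widehat{\Gm}$ with a subgroup $\bbU\subseteq\Ql^\times$. It identifies $\hT$ with $\operatorname{Hom}(\bbZ^d,\bbU)=\bbU^d$, where $\bbZ^d$ is the cocharacter lattice. We give $\hT$ the Zariski topology induced from $(\Ql^\times)^d$.

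A \emph{cotorus} of codimension $e$ is a set
\[
 Z=\{\chi\in\hT:\chi|_{\Xi}=\eta\},
\]
where $\Xi=\Xi_Z\subseteq\bbZ^d$ is a saturated lattice of rank $e$ and $\eta\in\operatorname{Hom}(\Xi,\bbU)$. Thus translates are included. Its \emph{degree} $\deg Z$ is the largest absolute value of an $e\times e$ minor of a basis of $\Xi$. A \emph{wall} is a cotorus of codimension one. It has the form $H=\{\chi:\chi(v_H)=a\}$ with $v_H$ primitive, and its degree is the sup norm $|v_H|$.

An \emph{arrangement} $\cA$ is a finite set of walls, and $\deg\cA$ is the sum of their degrees. For $\chi\in\hT$, consider the cotorus through $\chi$ whose lattice is the saturation of the span of the $v_H$ with $\chi\in H\in\cA$. These finitely many cotori are the \emph{flats} of $\cA$, and the flats of codimension $d$ are its \emph{vertices}. The \emph{stratum} $Z^\circ$ of a flat $Z$ is obtained by removing from $Z$ the walls that do not contain it. The strata partition $\hT$.

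Let $h^i_c(K,\chi)$, $h^i(K,\chi)$ and $h^i_\partial(K,\chi)$ be the Betti numbers of the source, the target and the cone of $\varphi_{K,\chi}$. Let $b_K(\chi)$ be the list of all these numbers.

\begin{thm}[the arrangement of a complex]\label{thm:arr}
For every $K\in\Db(T,\Ql)$ there is an arrangement $\cA(K)$ with
\[
 \deg\cA(K)\ll c(K)
\]
such that $b_K$ is constant on each stratum. The set $\Delta(K)$ is a union of flats of positive codimension. All the sets $\{\chi:h^i_c(K,\chi)\ge m\}$ and $\{\chi:h^i(K,\chi)\ge m\}$ are unions of flats.
\end{thm}

For a cotorus $Z$, let $h^i_c(K,Z)$ and $h^i(K,Z)$ be the minima of $h^i_c(K,\chi)$ and $h^i(K,\chi)$ over $\chi\in Z$. The next estimate holds for every arrangement, whether or not it is related to the sheaf.

\begin{thm}[cohomology on the flats of an arrangement]\label{thm:flats}
Let $A$ be perverse on $T$, and let $\cB$ be an arrangement of degree at most $n$, where $n\ge1$ is an integer. For $i\ge0$ and $0\le e\le d$,
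\[
 \sum_{Z}\deg(Z)\bigl(h^i_c(A,Z)+h^{-i}(A,Z)\bigr)\ll c(A)\,n^{e-i},
\]
where $Z$ runs over the flats of $\cB$ of codimension $e$.
\end{thm}

\begin{thm}[sharp stratified vanishing]\label{thm:sharp}
Let $A$ be perverse on $T$ and let $1\le i\le e\le d$. Then $\cV_i(A)$ is a finite union of cotori of codimension at least $i$, and its irreducible components $Z$ of codimension $e$ satisfy
\[
 \sum_Z\deg Z\ll c(A)^{e-i+1}.
\]
For all $i,e,d$, $\Omega$ and $\ell$, there are perverse sheaves of arbitrarily large complexity for which the sum is $\gg c(A)^{e-i+1}$.
\end{thm}

The case $e=i=1$ shows that the linear bound in Theorem~\ref{thm:arr} is also optimal.

\begin{cor}\label{cor:count}
Let $E=E_1\times\dots\times E_d\subseteq\bbU^d$ with $\#E_j\le n$. For every complex $K$, every perverse sheaf $A$, and $0\le i\le d$,
\[
 \#(\Delta(K)\cap E)\ll c(K)\,n^{d-1},\qquad
 \sum_{\chi\in E}\bigl(h^i_c(A,\chi)+h^{-i}(A,\chi)\bigr)\ll c(A)\,n^{d-i}.
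\]
The functions $\Phi^\Delta_d$, $\Psi_d$ and $\Phi^{\mathrm{ur}}_d$ of \cite[Ths.~1.1--1.3]{BS26} may all be taken linear.
\end{cor}

\subsubsection{Equidistribution}

Now let $\Omega=\bar k$. We use the tannakian formalism of \cite{GL96} and \cite[Ch.~3]{FFK21}, summarized in \cite[\S2.9]{BS26}. Let $M_0\ne0$ be an arithmetically semisimple perverse sheaf on $\Gm^d/k$ whose base change $M$ has no nonzero summand of Euler characteristic zero. Let $G\subseteq\operatorname{GL}_r$ be the geometric tannakian group of $M$, and put $g=\dim G$. Each representation $\rho$ of $G$ gives a perverse sheaf $\rho(M)$.

Identify $\Ql$ with $\mathbb C$, and conjugate $G$ so that $K_G=G(\mathbb C)\cap\mathrm U(r)$ is a maximal compact subgroup. Give $K_G$ the Hilbert--Schmidt distance and its Haar probability measure. Let $\Irr_m(G)$ be the set of irreducible constituents of $(1\oplus\Std\oplus\Std^\vee)^{\otimes m}$.

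\begin{thm}[polynomial complexity]\label{thm:poly}
For every $m\ge1$,
\[
 \sum_{\rho\in\Irr_m(G)}\dim(\rho)\,c(\rho(M))\ll_{d,K_G}c(M)^d\,m^{g+2d}.
\]
\end{thm}

\begin{thm}[power saving]\label{thm:equi}
Suppose moreover that $M_0$ is pure of weight zero and that its arithmetic tannakian group equals $G$. Let $X$ be the set of unramified characters of $T(k)$, assumed nonempty, and let $\Theta(\chi)$ be the unitary Frobenius conjugacy class of $\chi\in X$. For every $1$-Lipschitz class function $f$ on $K_G$,
\[
 \Bigl|\frac1{\#X}\sum_{\chi\in X}f(\Theta(\chi))-\int_{K_G}f\Bigr|
 \ll_{d,K_G}\Bigl(\frac{c(M)}{\sqrt q}\Bigr)^{1/(g+2)}.
\]
\end{thm}

In particular, \cite[Cor.~1.4]{BS26} remains true when the complexities are only assumed to be $o(\sqrt q)$.

\begin{rem}
We do not claim that the exponents in Theorems~\ref{thm:poly} and~\ref{thm:equi} are optimal. Some power of $m$ is needed. Indeed, the sheaf $\cL_\psi(x_1+\dots+x_d)[d]$ has group $\operatorname{GL}_1$, and its $m$-th convolution power is an external product of Kloosterman sheaves, of rank $m^d$. This suggests the bound $c(\rho(M))\ll c(M)^dm^d\dim\rho$, which we have not proved.
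\end{rem}

\subsection{Outline of the proofs}

Alterations enter once, and only to show that $\Delta(K)$ lies in finitely many walls. The walls that are \emph{contained} in $\Delta(K)$ can then be counted directly. They meet a general line in $\hT$ at the inverse tame monodromy eigenvalues of a complex on $\Gm$ of rank $O(c(K))$. Detecting exceptional characters by such eigenvalues is the mechanism of \cite[\S6.5]{KL85} and \cite[\S3]{BS26}.

These walls need not account for all the jumps, as the constant sheaf on $\Gm^2$ shows. We therefore use Beilinson's basic lemma \cite{Bei87} to build $K$ from perverse sheaves all of whose twists have compactly supported cohomology in degree zero. For such a sheaf the eigenvalues vary $\ell$-adically continuously with the line. Every eigenvalue is then a limit of eigenvalues on general lines, and so comes from a wall. This gives Theorem~\ref{thm:arr}.

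Theorem~\ref{thm:flats} refines the induction of \cite[\S4]{BS26}. We project along the vectors of arbitrary walls. In place of the complexity we track Euler characteristics on generic cosets of subtori, which are additive and transform exactly under these projections. Theorem~\ref{thm:sharp} follows by taking $\cB=\cA(A)$.

For the last two theorems we show that the $s$-th convolution power of a sheaf $L$, taken in the Grothendieck group, has complexity $\eu(L)^s$ up to a polynomial factor. After pullback by an isogeny $[n]$ with $n\asymp c(L)s$, the Euler characteristic of $L$ dominates its other characteristic numbers, and Saito's index formula applies without exponential loss. A random walk argument then isolates the irreducible constituents. Characteristic classes of pullbacks by $[n]$ were used on abelian varieties by Roy Choudhury--Shuddhodan \cite{RS26}.

After the preliminaries of \S\ref{sec:prelim}, we prove Theorem~\ref{thm:arr} in \S\ref{sec:lines} and the degree bounds in \S\ref{sec:count}. Convolution powers are estimated in \S\ref{sec:conv}, and \S\ref{sec:equi} draws the tannakian consequences.

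\section{Preliminaries}\label{sec:prelim}

\subsection{Sheaf-theoretic conventions}

All functors are derived, and Tate twists are omitted. A \emph{generic} point or linear section is a geometric generic one. We freely enlarge the algebraically closed field $\Omega$, which changes neither $\hT$, nor cohomology, nor complexity. Walls, cotori and flats make sense on any torus, using its cocharacter lattice. The compactly supported Euler characteristic is written $\eu(Y,K)$, or $\eu(K)$.

For an integer $m\ne0$, let $|m|_{p'}$ be the prime-to-$p$ part of $|m|$. The group $\bbU$ consists of the $\ell$-adic units whose reduction has order prime to $p$. Hence the $m$-th power map of $\bbU$ is surjective, with kernel of order $|m|_{p'}$.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} For an affine morphism $f$, the functor $f_!$ is left $t$-exact and $f_*$ is right $t$-exact \cite[4.1.1, 4.1.2]{BBDG18}. So if $A$ is perverse and $\chi\notin\Delta(A)$, both cohomologies of $A_\chi$ lie in degree zero.

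\item\label{P2} Let $Y'\to Y$ be a morphism with $Y$ irreducible. The restriction of a perverse sheaf on $Y'$ to the generic fibre, shifted by $[-\dim Y]$, is perverse.

\item\label{P3} Let $\pi\colon T\to T'$ be the quotient by a one-dimensional subtorus, and let $A$ be simple perverse. Then either $\pi_!A$ is perverse, or $A\simeq\pi^*B[1]$ with $B$ perverse. Indeed, $\pi_!A$ lies in perverse degrees $0$ and $1$. If $\pH^1\pi_!A\neq0$, adjunction gives a nonzero map $A\to\pi^*(\pH^1\pi_!A)[1]$, and subobjects of such pullbacks are pullbacks \cite[4.2.4--4.2.6]{BBDG18}.

\item\label{P4} One has $\eu(K_\chi)=\eu(K)$. This follows from the Grothendieck--Ogg--Shafarevich formula, by twisting in one coordinate at a time and pushing forward to that coordinate. If $f$ is an isogeny of tori of separable degree $m$, then $f_*\Ql$ is a sum of $m$ Kummer sheaves, so $\eu(f^*K)=m\eu(K)$.
\end{enumerate}

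\subsection{Complexity}\label{sec:complexity}

Let $u\colon T\hookrightarrow\bbP^d$ be the standard embedding. Let $\Lambda_j$ be the intersection of $T$ with a generic linear subspace of codimension $j$. The complexity of $K$ is
\[
 c(K)=\max_{0\le j\le d}\ \sum_i\dim\HH^i_c(\Lambda_j,K)
\]
\cite[Defs.~3.2, 6.3]{SFFK23}. It is subadditive in distinguished triangles, and it bounds the total dimension of the generic stalk. We use the following estimates \cite[Ths.~6.8, 6.15, Prop.~6.21]{SFFK23}.

\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} One has $c(\bbD K)\ll c(K)$ for the Verdier dual, $c(K\otimes K')\ll c(K)c(K')$, and $\sum_jc(\pH^jK)\ll c(K)$.
\item\label{C2} Let $f\colon\Gm^a\to\Gm^b$ be a homomorphism, with $a$, $b$ and the entries of its matrix bounded in terms of $d$. Then $f^*$ and $f_!$ multiply complexity by $O(1)$. Hence $c(K\boxtimes K')$ and $c(K*_!K')$ are $O(c(K)c(K'))$.
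\end{enumerate}
The same results, applied to the identity of $T$, show that $c$ agrees up to bounded factors with the complexity for the Segre embedding used in \cite{BS26}.

\subsection{Congruent characters}\label{sec:congruent}

Suppose that $K$ and $\chi$ have models over the ring of integers $\cO$ of a finite extension of $\mathbb Q_\ell$, with uniformizer $\varpi$. Let $\chi'$ be an $\cO$-valued character congruent to $\chi$ modulo $\varpi^n$. For each $n\ge1$, every cotorus through $\chi$ contains a Zariski dense set of such $\chi'$. The models of $K_\chi$ and $K_{\chi'}$ have the same derived reduction modulo $\varpi^n$, and direct images commute with reduction. This has two consequences.

\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} For a homomorphism $\alpha\colon T\to\Gm$, the alternating traces of any Galois element on the generic stalks of $\alpha_!K_\chi$ and $\alpha_!K_{\chi'}$ are congruent modulo $\varpi^n$.
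\item\label{L2} If $n$ is large in terms of $K$ and $\chi$, then $b_K(\chi')\le b_K(\chi)$ entry by entry.
\end{enumerate}
For \ref{L2}, let $F$ be a perfect complex over $\cO$. The rank of $H^i(F)$ is at most the number of summands $\cO/\varpi^n$ of $H^i(F\otimes^L\cO/\varpi^n)$, with equality for large $n$.

\subsection{Generic vanishing}

We need the following relative form of the theorem of Gabber--Loeser, over an arbitrary $\Omega$. Compare \cite[Th.~2.12, Prop.~2.13]{FFK21} and \cite{Zur26}. The proof by alterations is recalled in Appendix~\ref{app}.

\begin{lem}\label{lem:GL}
Let $S$ be a torus, $Y$ a variety, $\operatorname{pr}\colon S\times Y\to Y$ the projection, and $K\in\Db(S\times Y)$. Then $\operatorname{pr}_!K_\chi\to\operatorname{pr}_*K_\chi$ is an isomorphism for all $\chi\in\widehat S$ outside finitely many walls.
\end{lem}

Together with \ref{P1} and \ref{P4}, it shows that $\eu(A)\ge0$ for every perverse sheaf $A$ on a torus.

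\begin{lem}\label{lem:generic}
Let $K\in\Db(T)$.
\begin{enumerate}[(i)]
\item Let $\pi\colon T\to T'$ be the quotient by a subtorus and let $\chi\in\hT$. Put $Q_!=\pi_!K_\chi$ and $Q_*=\pi_*K_\chi$, and let $Q_\partial$ be the cone of $Q_!\to Q_*$. Then $b_K(\chi\cdot\pi^*\eta)$ has the same value at all $\eta\in\widehat{T'}$ outside the sets $\Delta(\pH^jQ)$, for $j\in\bbZ$ and $Q\in\{Q_!,Q_*,Q_\partial\}$.
\item On any cotorus $Z$, the function $b_K$ is constant on a dense open subset. Its value $b_K(Z)$ there is the entrywise minimum of $b_K$ on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\varphi_{K,\chi\cdot\pi^*\eta}$ is the composite
\[
 R\Gamma_c(T',(Q_!)_\eta)\to R\Gamma_c(T',(Q_*)_\eta)\to R\Gamma(T',(Q_*)_\eta).
\]
For $\eta$ as in (i), the second arrow is an isomorphism, so the cone of the composite is $R\Gamma_c(T',(Q_\partial)_\eta)$. The perverse spectral sequences degenerate by \ref{P1}. Hence the Betti numbers in degree $i$ are the numbers $\eu(\pH^iQ)$, by \ref{P4}. This proves (i).

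Every cotorus has the form $\chi\cdot\pi^*\widehat{T'}$, so (i) and Lemma~\ref{lem:GL} give the first assertion of (ii). The second follows from \ref{L2}, since the dense open subset contains characters congruent to any given point of $Z$ to any order.
\end{proof}

\subsection{Tame monodromy on $\Gm$}

For $x\in\{0,\infty\}$, the tame quotient of the inertia group $I_x$ maps isomorphically onto $\pi_1^{\mathrm t}(\Gm)$. For $Q\in\Db(\Gm)$, let $V(Q)$ be the direct sum, over $x\in\{0,\infty\}$ and $i\in\bbZ$, of the invariants of wild inertia at $x$ in the generic stalk of $\cH^i(Q)$. The element $\tau$ acts on $V(Q)$.

The cone of $\varphi_{Q,\mu}$ is the sum over $x$ of the $I_x$-cohomology of the generic stalk of $Q_\mu$. The $I_x$-cohomology of a representation consists of the kernel and cokernel of $\tau-1$ on its wild invariants. Therefore
\begin{equation}\label{eq:dim1}
 \Delta(Q)=\{\mu\in\bbU:\mu^{-1}\text{ is an eigenvalue of }\tau\text{ on }V(Q)\}.
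\end{equation}
It follows that
\begin{equation}\label{eq:dim1b}
 \#\Delta(Q)\le2c(Q),\qquad\Delta(Q)=\bigcup_j\Delta(\pH^jQ),\qquad\Delta(\bbD Q)=\Delta(Q)^{-1}.
\end{equation}
The complexes $Q$ with $1\notin\Delta(Q)$ form a triangulated subcategory.

\section{Tame monodromy along lines}\label{sec:lines}

Let $\alpha\colon T\to\Gm$ be a primitive algebraic character, with kernel $S$. An \emph{$\alpha$-line} is a coset $\chi\cdot\alpha^*\bbU$, that is, a fibre of $\hT\to\widehat S$. Call a wall $H$ \emph{transverse} to $\alpha$ if $\langle\alpha,v_H\rangle\ne0$. Such a wall meets each $\alpha$-line in exactly $|\langle\alpha,v_H\rangle|_{p'}$ points. Any other wall is a union of $\alpha$-lines.

Let $\cW(K)$ be the set of walls contained in $\Delta(K)$. Walls are irreducible, so $\cW(K)$ is finite by Lemma~\ref{lem:GL}.

\begin{lem}\label{lem:walls}
Let $K\in\Db(T)$.
\begin{enumerate}[(i)]
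\item For each primitive $\alpha$ and all $\chi$ in a dense open subset of $\hT$,
\[
 \Delta(\alpha_!K_\chi)=\bigsqcup_{\substack{H\in\cW(K)\\ \langle\alpha,v_H\rangle\ne0}}\{\mu\in\bbU:\chi\cdot\alpha^*\mu\in H\}.
\]
\item One has $\deg\cW(K)\ll c(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:generic}(ii), a wall outside $\cW(K)$ meets $\Delta(K)$ in a subset that is not dense in that wall. So by Lemma~\ref{lem:GL}, the set $\Delta(K)$ is covered by the walls of $\cW(K)$ and a closed set $\Sigma$ of codimension at least two. Enlarge $\Sigma$ so that it contains the pairwise intersections of these walls.

Suppose that $\chi|_S$ lies in a suitable dense open subset of $\widehat S$. Then the $\alpha$-line through $\chi$ misses $\Sigma$ and the non-transverse walls of $\cW(K)$. Moreover $\alpha_!K_\chi\to\alpha_*K_\chi$ is an isomorphism, by Lemma~\ref{lem:GL} for $T\simeq S\times\Gm$. Hence $\mu\in\Delta(\alpha_!K_\chi)$ if and only if $\chi\cdot\alpha^*\mu\in\Delta(K)$. This proves (i).

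Let $\alpha$ be one of the characters $x_a$ or $x_ax_b^{\pm1}$ with $a\ne b$. The complexity of $\cL_\chi$ is $O(1)$ \cite[\S2.4]{BS26}. So (i), \eqref{eq:dim1b}, \ref{C1} and \ref{C2} give
\[
 \sum_{\substack{H\in\cW(K)\\ \langle\alpha,v_H\rangle\ne0}}|\langle\alpha,v_H\rangle|_{p'}\le2c(\alpha_!K_\chi)\ll c(K).
\]
Now let $v$ be primitive. Choose $a$ with $|v_a|=|v|$, and $b$ with $p\nmid v_b$. If $p\nmid v_a$, take $\alpha=x_a$. Otherwise take $\alpha=x_ax_b^{\pm1}$, with the sign for which $|\langle\alpha,v\rangle|=|v_a|+|v_b|$. In both cases $|\langle\alpha,v\rangle|_{p'}\ge|v|$. Summing the displayed bound over these finitely many $\alpha$ proves (ii).
\end{proof}

Call a perverse sheaf $P$ on $T$ \emph{concentrated} if $\HH^i_c(T,P_\chi)=0$ for all $i\ne0$ and \emph{all} $\chi\in\hT$. The next statement is a form of Beilinson's basic lemma \cite[Lem.~3.3]{Bei87}.

\begin{lem}\label{lem:basic}
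Let $A$ be perverse on $T$. Let $T=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_{d+1}=\varnothing$ be cut out by independent generic hyperplanes, and let $A_j$ be the extension by zero of $A|_{\Lambda_j}[-j]$. There are exact sequences of perverse sheaves
\[
 0\to A_j\to P_j\to A_{j+1}\to0\qquad(0\le j\le d)
\]
with $P_j$ concentrated and $c(P_j)\le2c(A)$.
\end{lem}

\begin{proof}
It suffices to construct $P_0$ and iterate. The complexity bound then follows from $c(A_j)\le c(A)$.

Let $\iota$ be the inclusion of the generic hyperplane in $\bbP^d$, and $w$ the inclusion of its complement. For every complex $F$ on $\bbP^d$ defined over $\Omega$, one has $\iota^!F\simeq\iota^*F[-2]$. Indeed, the corresponding isomorphism holds for the universal hyperplane in $\bbP^d\times\check\bbP^d$, since both varieties are smooth over $\bbP^d$, and it passes to the generic fibre over $\check\bbP^d$. We obtain a distinguished triangle
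\[
 F\to w_*w^*F\to\iota_*\iota^*F[-1].
\]
Take $F=u_!A_\chi$, which is perverse because $u$ is an affine open immersion. The third term is perverse by \ref{P2}, so the second is perverse too. For $\chi=1$, restriction to $T$ gives the required exact sequence and defines $P_0$.

For any $\chi$, the outer terms vanish outside $T$, so $w_*w^*F=u_!(P_0)_\chi$. Therefore $R\Gamma_c(T,(P_0)_\chi)=R\Gamma(\mathbb A^d,w^*F)$. By \ref{P1} the left side lies in degrees $\ge0$ and the right side in degrees $\le0$.
\end{proof}

For a concentrated sheaf, one inclusion in Lemma~\ref{lem:walls}(i) holds on every line.

\begin{lem}\label{lem:key}
Let $P$ be concentrated, $\alpha$ primitive, and $\chi\in\hT$. If $1\in\Delta(\alpha_!P_\chi)$, then $\chi$ lies on a wall of $\cW(P)$ transverse to $\alpha$.
\end{lem}

\begin{proof}
\emph{Perversity.} We first show that $Q=\alpha_!P_{\chi'}$ is perverse for every $\chi'$. It lies in perverse degrees $\ge0$ by \ref{P1}. A perverse sheaf on $\Gm$ has compactly supported cohomology only in degrees $0$ and $1$, so the perverse spectral sequence for $R\Gamma_c(\Gm,Q_\mu)$ degenerates. As $P$ is concentrated, $R\Gamma_c(\Gm,(\pH^jQ)_\mu)=0$ for all $j\ge1$ and all $\mu$.

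By the Grothendieck--Ogg--Shafarevich formula, $\pH^jQ=\cF[1]$ with $\cF$ lisse and tame. If $\cF\neq0$, it has a Kummer quotient, and then some twist of $\cF$ has nonzero $\HH^2_c$. Hence $\cF=0$.

\emph{Continuity.} Choose characters $\chi_n\equiv\chi\pmod{\varpi^n}$, as in \S\ref{sec:congruent}, in the open set given by Lemma~\ref{lem:walls}(i) for $P$. Put $V=V(\alpha_!P_\chi)$ and $V_n=V(\alpha_!P_{\chi_n})$. The generic stalks lie in the single degree $-1$, so \ref{L1} is a congruence between actual traces. Wild inertia acts on these stalks through finite $p$-groups, and $p$ is a unit in $\cO$. Averaging over wild inertia gives
\[
 \Tr(\tau^m\mid V_n)\equiv\Tr(\tau^m\mid V)\pmod{\varpi^n}\qquad(m\ge0).
\]
By \ref{P4} the generic rank of $\alpha_!P_{\chi_n}$ does not depend on $n$, so $\dim V_n$ is bounded. The case $m=0$ then shows that $\dim V_n=\dim V$ for large $n$. By Newton's identities, the characteristic polynomial of $\tau$ on $V_n$ converges $\ell$-adically to that on $V$.

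The limit polynomial has the root $1$, by \eqref{eq:dim1}. So for large $n$ there are $\mu_n\in\Delta(\alpha_!P_{\chi_n})$ with $\mu_n\to1$. Each $\chi_n\cdot\alpha^*\mu_n$ lies on a transverse wall of $\cW(P)$. One such wall occurs for infinitely many $n$, and it contains the $\ell$-adic limit $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arr}]
Apply Lemma~\ref{lem:basic} to every perverse cohomology sheaf of $K$. After extending $\Omega$, we get a finite family $\mathcal P$ of concentrated sheaves that generates a triangulated subcategory containing $K$. By \ref{C1}, $\sum_{P\in\mathcal P}c(P)\ll c(K)$. Let $\mathcal P'$ be such a family for $\bbD K$, and put
\[
 \cA(K)=\bigcup_{P\in\mathcal P}\cW(P)\ \cup\ \bigcup_{P\in\mathcal P'}\{H^{-1}:H\in\cW(P)\}.
\]
Lemma~\ref{lem:walls}(ii) gives $\deg\cA(K)\ll c(K)$.

Let $Z$ be a flat, let $\chi\in Z^\circ$, and let $\alpha$ be a primitive character orthogonal to $\Xi_Z$. No wall of $\cA(K)$ through $\chi$ is transverse to $\alpha$. By Lemma~\ref{lem:key}, $1\notin\Delta(\alpha_!P_\chi)$ for all $P\in\mathcal P$. Hence $1\notin\Delta(\alpha_!K_\chi)$. In the same way $1\notin\Delta(\alpha_!(\bbD K)_{\chi^{-1}})$, and by duality $1\notin\Delta(\alpha_*K_\chi)$. The cone of $\alpha_!K_\chi\to\alpha_*K_\chi$ then has the same property. By \eqref{eq:dim1b} and Lemma~\ref{lem:generic}(i),
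\begin{equation}\label{eq:line}
 b_K(\chi\cdot\alpha^*\mu)=b_K(\chi)\quad\text{for all but finitely many }\mu\in\bbU.
\end{equation}
Moreover $\chi\cdot\alpha^*\mu\in Z^\circ$ for all but finitely many $\mu$.

A basis of $\Xi_Z^\perp$ identifies $Z$ with a power of $\bbU$. Let $Y$ be a nonempty level set of $b_K$ in $Z^\circ$. By \eqref{eq:line}, $Y$ contains a cofinite subset of every coordinate line that it meets. Freeing one coordinate at a time, we see that a polynomial vanishing on $Y$ vanishes on $Z$. So $Y$ is dense, and the value of $b_K$ on $Y$ is $b_K(Z)$.

Thus $b_K=b_K(Z)$ on $Z^\circ$. Since $b_K\ge b_K(Z)$ on $Z$, each locus in the theorem contains $Z$ as soon as it meets $Z^\circ$. Finally, $\Delta(K)\ne\hT$ by Lemma~\ref{lem:GL}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:flats} and~\ref{thm:sharp}}\label{sec:count}

Let $v_1,\dots,v_j$ be cocharacters of $T$, and let $t$ be a generic point of $T$. Define $\phi\colon\Gm^j\to T$ by $\phi(x)=t\,v_1(x_1)\cdots v_j(x_j)$, and put
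\[
 \gamma(K;v_1,\dots,v_j)=(-1)^{d-j}\eu(\Gm^j,\phi^*K).
\]
This needs no coordinates on $T$, and we also use it on quotient tori.

\begin{lem}\label{lem:gamma}
\begin{enumerate}[(i)]
\item The number $\gamma$ is additive in $K$, invariant under Kummer twists, and nonnegative on perverse sheaves. It vanishes if two of the $v_a$ are equal.
\item Replacing one $v_a$ by $mv_a$, with $m\ne0$, multiplies $\gamma$ by $|m|_{p'}$.
\item Let $\pi\colon T\to T'$ be the quotient by a primitive cocharacter $v$, and write $\bar v_a=\pi\circ v_a$. Then
\[
\begin{aligned}
 \gamma(\pi_!K;\bar v_1,\dots,\bar v_j)&=\gamma(K;v,v_1,\dots,v_j),\\
 \gamma(B;\bar v_1,\dots,\bar v_j)&=\gamma(\pi^*B[1];v_1,\dots,v_j).
\end{aligned}
\]
\item If $j\le d$ and the $v_a$ are nonzero, then $|\gamma(K;v_1,\dots,v_j)|\ll c(K)\prod_a|v_a|$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $(x,t)\mapsto\phi(x)$ from $\Gm^j\times T$ to $T$ is smooth of relative dimension $j$. So if $K$ is perverse, $\phi^*K[j-d]$ is perverse by \ref{P2}, and $\gamma\ge0$. If two of the $v_a$ agree, then $\phi^*K$ is constant along a factor $\Gm$, which has Euler characteristic zero. Twist invariance and (ii) follow from \ref{P4}.

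In (iii), the point $\pi(t)$ is generic in $T'$. The first identity is proper base change, and the second is immediate.

For (iv), $\pm\gamma$ is the Euler characteristic of the generic stalk of
\[
 K*_!(-v_1)_!\Ql*_!\cdots*_!(-v_j)_!\Ql.
\]
For $v\ne0$, the preimage of $\Lambda_1$ under $v$ has at most $2|v|$ points, and that of $\Lambda_2$ is empty. Hence $c(v_!\Ql)\le2|v|$, and \ref{C2} gives the bound.
\end{proof}

For an arrangement $\cB$ and an integer $m$, put
\[
 \Gamma_m(A,\cB)=\sum_{0\le j\le m}\ \sum_{(H_1,\dots,H_j)\in\cB^j}\gamma(A;v_{H_1},\dots,v_{H_j}).
\]

\begin{prop}\label{prop:vertices}
Let $A$ be perverse on a torus $T$ of dimension $d\ge0$, and let $\cB$ be an arrangement. For every $i\ge0$,
\[
 \sum_{\chi\text{ vertex of }\cB}h^i_c(A,\chi)\le2^d\,\Gamma_{d-i}(A,\cB).
\]
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$ the two sides are equal. Let $d\ge1$. The left side is subadditive in exact sequences and the right side is additive, so we may assume that $A$ is simple.

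For $H\in\cB$, choose $\chi_H\in H$, and let $\pi_H\colon T\to T_H$ be the quotient by $v_H$. Identify $\widehat{T_H}$ with $H$ by $\eta\mapsto\chi_H\cdot\pi_H^*\eta$. Suppose that $H'\in\cB$ has $\bar v_{H'}=aw$, with $a\ne0$ and $w$ primitive. Then $H'\cap H$ consists of $|a|_{p'}$ walls of $\widehat{T_H}$ with vector $w$. Let $\cB_H$ be the set of all walls obtained in this way. Every vertex of $\cB$ on $H$ is a vertex of $\cB_H$. For $B$ perverse on $T_H$, Lemma~\ref{lem:gamma}(i) and (ii) give
\begin{equation}\label{eq:induced}
 \Gamma_m(B,\cB_H)\le\sum_{0\le j\le m}\ \sum_{(H_1,\dots,H_j)\in\cB^j}\gamma(B;\bar v_{H_1},\dots,\bar v_{H_j}).
\end{equation}
By \ref{P3} there are two cases.

\emph{Some twist is a pullback.} Suppose that $A_{\chi_H}\simeq\pi_H^*B[1]$ for some $H\in\cB$. By the K\"unneth formula, $h^i_c(A,\chi)=0$ for $\chi\notin H$, and
\[
 h^i_c(A,\chi_H\cdot\pi_H^*\eta)=h^i_c(B,\eta)+h^{i-1}_c(B,\eta).
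\]
By induction, the sum over the vertices is at most
\[
 2^{d-1}\bigl(\Gamma_{d-1-i}(B,\cB_H)+\Gamma_{d-i}(B,\cB_H)\bigr).
\]
This is at most $2^d\Gamma_{d-i}(A,\cB)$, by \eqref{eq:induced} and the second identity of Lemma~\ref{lem:gamma}(iii).

\emph{All direct images are perverse.} Suppose that $B_H=\pi_{H,!}A_{\chi_H}$ is perverse for every $H\in\cB$. Then $h^i_c(A,\chi_H\cdot\pi_H^*\eta)=h^i_c(B_H,\eta)$. Every vertex lies on some wall, so by induction the sum is at most
\[
 2^{d-1}\sum_{H\in\cB}\Gamma_{d-1-i}(B_H,\cB_H).
\]
This is at most $2^{d-1}\Gamma_{d-i}(A,\cB)$, by \eqref{eq:induced} and the first identity of Lemma~\ref{lem:gamma}(iii).
\end{proof}

To treat flats of positive dimension we cut them with auxiliary walls. Counting points sees only the prime-to-$p$ part of a determinant, so coordinate walls are not enough. Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $\bbZ^d$, and put
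\[
 N=4d^2,\qquad W=\{N\epsilon_l+x:1\le l\le d,\ x\in\{0,1\}^d\}.
\]

\begin{lem}\label{lem:aux}
Let $Z$ be a cotorus of codimension $e<d$, let $\lambda_1,\dots,\lambda_e$ be a basis of $\Xi_Z$, and put $f=d-e$. There are $w_1,\dots,w_f\in W$ such that
\[
 \omega(w_1,\dots,w_f):=\det(\lambda_1,\dots,\lambda_e,w_1,\dots,w_f)
\]
is prime to $p$ and has absolute value at least $\deg Z$.
\end{lem}

\begin{proof}
The coefficients of the multilinear form $\omega$ are, up to sign, the maximal minors of $(\lambda_1,\dots,\lambda_e)$. They are coprime because $\Xi_Z$ is saturated. Choose indices with $|\omega(\epsilon_{l_1},\dots,\epsilon_{l_f})|=\deg Z$, and put $w_a=N\epsilon_{l_a}+x_a$. For all $x_a\in\{0,1\}^d$, expanding gives
\[
 |\omega(w_1,\dots,w_f)|\ge\bigl(2N^f-(N+d)^f\bigr)\deg Z\ge\tfrac12N^f\deg Z\ge\deg Z.
\]
As a polynomial in the entries of the $x_a$, the determinant has degree at most one in each variable. Its top-degree part $\omega(x_1,\dots,x_f)$ is nonzero modulo $p$. So it is nonzero modulo $p$ at some point with entries in $\{0,1\}$.
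\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
Since $h^{-i}(A,\chi)=h^i_c(\bbD A,\chi^{-1})$, it suffices to treat $h^i_c$. Proposition~\ref{prop:vertices} and Lemma~\ref{lem:gamma}(iv) give
\begin{equation}\label{eq:vertex}
 \sum_{\chi\text{ vertex of }\cB'}h^i_c(A,\chi)\ll c(A)\,n^{d-i}
\end{equation}
for every arrangement $\cB'$ of degree $O(n)$. This settles the case $e=d$.

Let $f=d-e\ge1$. For each flat $Z$ of codimension $e$, choose $w_1,\dots,w_f$ as in Lemma~\ref{lem:aux}, and define $\psi_Z\colon Z\to\bbU^f$ by $\psi_Z(\chi)=(\chi(w_1),\dots,\chi(w_f))$. Each fibre of $\psi_Z$ has $|\omega(w_1,\dots,w_f)|\ge\deg Z$ points. If $Z'\ne Z$ is another flat of codimension $e$, then $\psi_Z(Z\cap Z')$ is not dense in $\bbU^f$.

We can therefore choose subsets $E_w\subseteq\bbU$ of size $n$, for $w\in W$, so that for every $Z$ the product $E_{w_1}\times\dots\times E_{w_f}$ misses all the sets $\psi_Z(Z\cap Z')$. Here we use that $w_1,\dots,w_f$ are distinct. Let $\cB'$ consist of $\cB$ and the walls that make up the sets $\{\chi:\chi(w)\in E_w\}$. Then $\deg\cB'\ll n$.

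The sets $\psi_Z^{-1}(E_{w_1}\times\dots\times E_{w_f})$ are pairwise disjoint and consist of vertices of $\cB'$. The set attached to $Z$ has at least $n^f\deg Z$ elements. By \eqref{eq:vertex},
\[
 n^{d-e}\sum_Z\deg(Z)\,h^i_c(A,Z)\ll c(A)\,n^{d-i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Upper bound.} We may assume $A\ne0$. By Theorem~\ref{thm:arr}, each irreducible component $Z$ of $\cV_i(A)$ is a flat of $\cA(A)$ with $h^i_c(A,Z)+h^{-i}(A,Z)\ge1$. Apply Theorem~\ref{thm:flats} to $\cB=\cA(A)$. Letting $n\to\infty$ excludes components of codimension less than $i$. Taking $n\asymp c(A)$ gives the bound $c(A)^{e-i+1}$.

\emph{Sharpness.} Put $s=e-i+1$, let $n$ be prime to $p$, and choose distinct $a_1,\dots,a_s\in\Omega$. The morphism
\[
 \phi\colon U=\mathbb A^1\setminus\{a_1,\dots,a_s\}\to\Gm^s,\qquad z\mapsto\bigl((z-a_1)^n,\dots,(z-a_s)^n\bigr),
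\]
is finite, so $B=\phi_*\Ql[1]$ is perverse. A generic hyperplane pulls back to at most $n$ points of $U$. Hence $c(B)\le\max(n,s+1)$.

The sheaf $\phi^*\cL_\chi$ is trivial exactly when $\chi^n=1$, as one sees from its monodromy at the points $a_j$. So each of $\HH^1_c(\Gm^s,B_\chi)$ and $\HH^{-1}(\Gm^s,B_\chi)$ is nonzero exactly when $\chi^n=1$. On $\Gm^s\times\Gm^{i-1}\times\Gm^{d-e}$, put
\[
 A=B\boxtimes\Ql[i-1]\boxtimes\delta_1,
\]
where $\delta_1$ is the skyscraper sheaf at the identity. Then $c(A)\ll n$. By the K\"unneth formula,
\[
 \cV_i(A)=\{\chi\in\bbU^s:\chi^n=1\}\times\{1\}\times\bbU^{d-e}.
\]
This set has $n^{e-i+1}$ components of codimension $e$. The upper bound forces $c(A)\asymp n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
A wall $H$ contains at most $\deg(H)\,n^{d-1}$ points of $E$, so Theorem~\ref{thm:arr} gives the first bound. The set $E$ is the vertex set of an arrangement of at most $dn$ coordinate walls, so Theorem~\ref{thm:flats} gives the second.

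The characters of $T(\mathbb F_q)$ form such a product set with $n=q-1$. This gives the assertion for $\Phi_d^\Delta$ and $\Psi_d$. For $\Phi_d^{\mathrm{ur}}$, use that every character outside $\Delta(M\oplus M^\vee)$ is unramified for $M_0$ \cite[Lem.~5.1]{BS26}. Here $M^\vee=\operatorname{inv}^*\bbD M$ has complexity $O(c(M))$.
\end{proof}

\section{The complexity of convolution powers}\label{sec:conv}

Call a class in the Grothendieck group of $\Db(T)$ \emph{effective} if it is the class of a perverse sheaf. If $\pi$ is the quotient by a one-dimensional subtorus, then $\pi_!\pi^*B$ has class zero. So $\pi_!$ preserves effective classes, by \ref{P3}. The multiplication $T^s\to T$ is a composite of such quotients. Hence for every perverse $L$ and $s\ge1$ there is a perverse sheaf $L_s$ with
\[
 [L_s]=[L^{*_!s}].
\]

We use two families of additive invariants, both nonnegative on perverse sheaves:
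\[
 \sigma_j(K)=(-1)^j\eu(\Lambda_j,K),\qquad
 R_a(K)=\sum_{\#J=d-a}\gamma(K;\epsilon_J).
\]
Here $J\subseteq\{1,\dots,d\}$ and $\epsilon_J=(\epsilon_l)_{l\in J}$. Thus $R_0=\sigma_0=\eu$. In Lemma~\ref{lem:basic}, the total compactly supported Betti number of $P_j$ is $\sigma_j(A)+\sigma_{j+1}(A)$. So for perverse $A$,
\begin{equation}\label{eq:c-sigma}
 \max_j\sigma_j(A)\le c(A)\le2\sum_j\sigma_j(A).
\end{equation}
This reduction of Betti numbers to Euler characteristics goes back to Katz \cite{Kat01}.

\subsection{Specialization}

\begin{lem}\label{lem:special}
Let $S$ be a torus and $Y$ a smooth connected variety of dimension $m$, with generic point $\xi$. Let $F\in\Db(S\times Y)$ be such that $F[m]$ is perverse. If $y$ is a geometric point of $Y$ such that $F_y$ is perverse, then $\eu(S,F_y)\le\eu(S,F_\xi)$.
\end{lem}

\begin{proof}
Choose $\chi\in\widehat S$ outside $\Delta(F_y)\cup\Delta(F_\xi)$, and put $Q=\operatorname{pr}_!F_\chi\in\Db(Y)$. By \ref{P1}, \ref{P2} and \ref{P4}, the two Euler characteristics are the dimensions of the stalks of $\cH^0(Q)$ at $y$ and $\xi$.

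By \ref{P1}, $Q[m]$ lies in perverse degrees $\ge0$. Let $w\colon U\to Y$ be a dense open subset on which $Q$ is lisse, and let $\iota$ be the inclusion of the complement. Then $Q\in D^{\ge0}$ and $\iota^!Q\in D^{\ge1}$. So $\cH^0(Q)$ embeds in $R^0w_*w^*\cH^0(Q)$. As $Y$ is normal, the stalks of the latter sheaf have dimension at most its generic rank.
\end{proof}

\begin{lem}\label{lem:stalk}
For $A$ perverse on $T$ and $a\le d$, one has $\dim\cH^{-a}(A)_1\le\sum_{0\le b\le a}R_b(A)$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. We may assume that $A$ is simple. Let $\iota\colon T'\to T$ be the subtorus $x_d=1$, and let $J\subseteq\{1,\dots,d-1\}$.

Suppose that $A=\iota_*B$. Then $\gamma(B;\epsilon_J)=\gamma(A;\epsilon_d,\epsilon_J)$ by Lemma~\ref{lem:gamma}(iii). Hence $R_b(B)\le R_b(A)$, and the bound for $B$ gives the bound for $A$.

Otherwise $A$ has no nonzero quotient supported on the principal divisor $T'$, so $B=\iota^*A[-1]$ is perverse. Apply Lemma~\ref{lem:special} with $S=\Gm^J$ and $Y=T$. Take for $F$ the pullback of $A[\#J-d]$ under $(x,t)\mapsto tx$, and for $y$ the generic point of $T'$. This gives $\gamma(B;\epsilon_J)\le\gamma(A;\epsilon_J)$, so $R_b(B)\le R_{b+1}(A)$. Since $\cH^{-a}(A)_1=\cH^{-(a-1)}(B)_1$, the bound for $B$ again suffices.
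\end{proof}

\subsection{Characteristic classes}

Let $Y$ be smooth and projective. Saito attaches to $K\in\Db(Y)$ a class $\cc(K)\in\mathrm{CH}_*(Y)$ \cite[Def.~6.7]{Sai17a}. It is the product of the total Chern class of $T^*Y$ with the Segre class of the characteristic cycle. See \cite[\S5]{UYZ20} for $\Ql$-coefficients. We use two properties.

\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} One has $\cc(K\boxtimes K')=\cc(K)\times\cc(K')$, by the corresponding identity for characteristic cycles \cite[Th.~2.2]{Sai17b}.
\item\label{S2} Let $D$ be very ample, and let $Y_j$ be the intersection of $j\ge0$ independent generic members of $|D|$. Then
\[
 (-1)^j\eu(Y_j,K)=\deg\Bigl(\cc(K)\cdot\Bigl(\frac D{1-D}\Bigr)^j\Bigr).
\]
\end{enumerate}
Property \ref{S2} combines the index formula with the formula for restriction to a properly transversal divisor, which applies to a generic member of $|D|$ \cite[Th.~7.6, Prop.~7.8, Th.~7.13]{Sai17a}. Compare \cite[\S3]{RS26}.

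\begin{lem}\label{lem:system}
Let $u\colon S\hookrightarrow Y$ be an open immersion of a torus into a smooth projective variety, and let $D$ be very ample. Let $V_0\subseteq V=\HH^0(Y,\cO(D))$ be a subspace without base points on $S$. Let $Z\subseteq S$ be the zero locus of $j$ independent generic elements of $V_0$. For every perverse $A$ on $S$,
\[
 (-1)^j\eu(Z,A)\le\deg\Bigl(\cc(u_!A)\cdot\Bigl(\frac D{1-D}\Bigr)^j\Bigr).
\]
\end{lem}

\begin{proof}
The incidence variety in $S\times V^j$ has codimension $j$ and is a vector bundle over $S$. Let $F$ be the pullback of $A[-j]$ to it, extended by zero. Then $F[\dim V^j]$ is perverse. The same reasoning for $V_0$, together with \ref{P2}, shows that the fibre of $F$ at the generic point of $V_0^j$ is perverse. Now apply Lemma~\ref{lem:special} and \ref{S2}.
\end{proof}

Let $h$ be the hyperplane class of $\bbP^d$. For $K\in\Db(T)$, put $\beta_a(K)=\deg(\cc(u_!K)\,h^a)$. By \ref{S2}, $\sigma_0=\beta_0$ and $\sigma_j=\sum_{a\ge j}\binom{a-1}{j-1}\beta_a$ for $j\ge1$. This system is unitriangular, so
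\begin{equation}\label{eq:beta}
 |\beta_a(K)|\ll\sum_{j\ge a}|\sigma_j(K)|.
\end{equation}
Let $[n]$ be the $n$-th power map of $T$. Apply Lemma~\ref{lem:system} on $\bbP^d$, with $D=nh$ and $V_0=\langle x_0^n,\dots,x_d^n\rangle$. If $A$ is perverse with support of dimension at most $m$, then $\beta_a(A)=0$ for $a>m$ by \eqref{eq:beta}, and we obtain
\begin{equation}\label{eq:push}
 \sigma_j([n]_*A)\ll n^m\,c(A).
\end{equation}

\subsection{Convolution powers}

\begin{prop}\label{prop:powers}
Let $L$ be perverse on $T$ with $\eu(L)\ge1$, and put $C=c(L)$. For all $s\ge1$ and $0\le a\le d$,
\[
 c(L_s)\ll(Cs)^d\eu(L)^s,\qquad R_a(L_s)\ll(Cs)^a\eu(L)^s.
\]
\end{prop}

\begin{proof}
\emph{Pullback of one factor.} Let $n$ be prime to $p$, and put $L'=[n]^*L$. Let $F$ be the perverse sheaf $\Ql[d-j]$ on $\Lambda_j$, which has bounded complexity. By \eqref{eq:push} and \eqref{eq:c-sigma}, $c([n]_*F)\ll n^{d-j}$. The projection formula and \ref{C1} give
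\[
 \sigma_j(L')=|\eu(L\otimes[n]_*F)|\ll Cn^{d-j}.
\]
By \ref{P4}, $\beta_0(L')=n^d\eu(L)\ge n^d$. Since $C\ge1$, \eqref{eq:beta} provides $\kappa\ge1$, depending only on $d$, such that
\[
 |\beta_a(L')|\le\beta_0(L')\,(\kappa C/n)^a\qquad(0\le a\le d).
\]
Fix $n$ prime to $p$ with $2\kappa Cs\le n\le2\kappa Cs+2$.

\emph{The product.} Embed $T^s$ in $(\bbP^d)^s$, and let $D=h_1+\dots+h_s$. By \ref{S1} and the multinomial theorem,
\[
 \bigl|\deg\bigl(\cc((u_!L')^{\boxtimes s})\,D^m\bigr)\bigr|\le\beta_0(L')^s\,(s\kappa C/n)^m\le\beta_0(L')^s\,2^{-m}.
\]
The series $(D/(1-D))^j$ has nonnegative coefficients and takes the value $1$ at $D=1/2$. Hyperplanes pull back under the multiplication $T^s\to T$ to a subsystem of $|D|$ without base points on $T^s$. So Lemma~\ref{lem:system} gives
\begin{equation}\label{eq:prod}
 \sigma_j\bigl((L')^{*_!s}\bigr)\le\beta_0(L')^s=n^{ds}\eu(L)^s.
\end{equation}

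\emph{Descent.} Consider the torus $S'=\{(y,t)\in T^s\times T:y_1\cdots y_s=t^n\}$ and the isogeny
\[
 T^s\to S',\qquad x\mapsto\bigl((x_1^n,\dots,x_s^n),\,x_1\cdots x_s\bigr),
\]
of degree $n^{d(s-1)}$. Pull $L^{\boxtimes s}$ back to the locus $t\in\Lambda_j$ in $S'$, and extend it by zero. Applying \ref{P4} to this complex gives
\[
 \sigma_j\bigl((L')^{*_!s}\bigr)=n^{d(s-1)}\sigma_j([n]^*L_s).
\]
With \eqref{eq:prod} and \eqref{eq:c-sigma}, this shows that $c([n]^*L_s)\ll n^d\eu(L)^s$.

The sheaf $[n]_*[n]^*L_s$ is a sum of $n^d$ Kummer twists of $L_s$. So \ref{P4} and \eqref{eq:push} give
\[
 \sigma_j(L_s)=n^{-d}\sigma_j([n]_*[n]^*L_s)\ll c([n]^*L_s)\ll n^d\eu(L)^s.
\]
By Lemma~\ref{lem:gamma}(ii) and (iv),
\[
 n^{\#J}\gamma(L_s;\epsilon_J)=\gamma([n]^*L_s;\epsilon_J)\ll n^d\eu(L)^s.
\]
Since $n\ll Cs$, these two estimates prove the proposition.
\end{proof}

\section{Proofs of Theorems~\ref{thm:poly} and~\ref{thm:equi}}\label{sec:equi}

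In this section implied constants may depend on $d$ and on $K_G\subseteq\mathrm U(r)$. Put $C=c(M)$ and
\[
 L=M\oplus M^\vee\oplus\delta_1^{\oplus2r}.
\]
Then $\eu(L)=4r$ and $c(L)\ll C$. The corresponding representation $\Std\oplus\Std^\vee\oplus1^{\oplus2r}$ has character $4r-\|x-1\|^2\ge0$ on $K_G$. Let $a_s(\rho)$ be the multiplicity of the irreducible representation $\rho$ in its $s$-th tensor power.

Call a perverse sheaf \emph{negligible} if its Euler characteristic is zero. The tannakian category is a subcategory of the quotient by the negligible sheaves, and its tensor product is induced by $*_!$ \cite[\S\S3.6--3.7]{GL96}. For irreducible $\rho$, the sheaves $\rho(M)$ are simple, non-negligible and pairwise non-isomorphic. So $\rho(M)$ occurs exactly $a_s(\rho)$ times as a Jordan--H\"older factor of $L_s$. Since $L_s$ is perverse,
\begin{equation}\label{eq:mult}
 \sum_\rho a_s(\rho)\,I(\rho(M))\le I(L_s)\qquad\text{for }I=\sigma_j\text{ and for }I=R_a.
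\end{equation}

Consider the probability density on $K_G$
\[
 p_s(x)=\frac{(4r-\|x-1\|^2)^s}{a_s(1)}=\sum_\rho\frac{a_s(\rho)}{a_s(1)}\Tr\rho(x).
\]
A ball of radius $\delta\le2\sqrt r$ in $K_G$ has measure $\asymp\delta^g$. Integrating over the ball of radius $s^{-1/2}$ around $1$ gives the first estimate below. The inequality $1-y\le\exp(-y)$ and a dyadic decomposition then give the second.
\begin{equation}\label{eq:kernel}
 a_s(1)\gg(4r)^ss^{-g/2},\qquad\int_{K_G}\|x-1\|\,p_s(x)\,dx\ll s^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For $\rho\in\Irr_m(G)$, each eigenvalue of $\rho(x)$ is a product of at most $m$ eigenvalues of $x$ or $x^{-1}$. Hence $|\Tr\rho(x)-\dim\rho|\le m\dim(\rho)\|x-1\|$. By \eqref{eq:kernel}, there is $s\asymp m^2$ such that
\[
 \frac{a_s(\rho)}{a_s(1)}=\int_{K_G}\overline{\Tr\rho}\;p_s\ge\frac{\dim\rho}2\qquad\text{for all }\rho\in\Irr_m(G).
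\]
Now \eqref{eq:c-sigma}, \eqref{eq:mult}, \eqref{eq:kernel} and Proposition~\ref{prop:powers} give
\[
 \sum_{\rho\in\Irr_m(G)}\dim(\rho)\,c(\rho(M))\ll\frac{c(L_s)}{a_s(1)}\ll(Cs)^ds^{g/2}\ll C^dm^{g+2d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Put $\theta=C/\sqrt q$. We may assume that $\theta$ is smaller than a suitable positive constant, since the estimate is otherwise trivial. By Corollary~\ref{cor:count}, only $O(Cq^{d-1})$ characters of $T(k)$ lie outside $X$. So $\#X\gg q^d$. For a class function $f$, write $\nu(f)$ for the average of $f(\Theta(\chi))$ over $X$.

\emph{Weyl sums.} We follow \cite[Th.~4.19]{FFK21} and \cite[\S5]{BS26}, keeping track of the invariants $R_a$. Let $\rho\ne1$ be irreducible, and put $N_0=\rho(M_0)$ and $N=\rho(M)$. The sheaf $N_0$ is pure of weight zero. For $\chi\in X$, the complex $R\Gamma_c(T,N_\chi)$ lies in degree zero and has Frobenius trace $\Tr\rho(\Theta(\chi))$ \cite[Th.~3.33, Lem.~3.35]{FFK21}. The trace formula and the orthogonality of the characters of $T(k)$ give
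\[
 \#X\cdot\nu(\Tr\rho)=(q-1)^d\,t_{N_0}(1)-\sum_{\chi\notin X}\sum_{i=0}^d(-1)^i\Tr\bigl(\mathrm{Fr}\mid\HH^i_c(T,N_\chi)\bigr),
\]
where $t_{N_0}$ is the trace function and $\chi$ runs over characters of $T(k)$.

The sheaf $N$ is simple and not isomorphic to $\delta_1$, so its stalk at $1$ lies in degrees $[-d,-1]$. The weights in degree $-a$ are at most $-a$. By Lemma~\ref{lem:stalk},
\[
 |t_{N_0}(1)|\ll q^{-1/2}R_0(N)+\sum_{a=1}^dq^{-a/2}R_a(N).
\]
Next apply Proposition~\ref{prop:vertices} to the coordinate arrangement whose vertices are the characters of $T(k)$. Tuples with a repeated vector contribute zero, so
\[
 \sum_\chi h^i_c(N,\chi)\ll\sum_{a=i}^dq^{d-a}R_a(N).
\]
The weights of $\HH^i_c(T,N_\chi)$ are at most $i$ \cite[3.3.1]{Del80}. Also $h^0_c(N,\chi)\le R_0(N)+\sum_{i\ge1}h^i_c(N,\chi)$. Hence the sum over $\chi\notin X$ is
\[
 \ll Cq^{d-1}R_0(N)+\sum_{1\le i\le a\le d}q^{d-a+i/2}R_a(N).
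\]
Altogether,
\[
 |\nu(\Tr\rho)|\ll\theta R_0(N)+\sum_{a=1}^dq^{-a/2}R_a(N).
\]
Multiply by $a_s(\rho)$ and sum over $\rho$. By \eqref{eq:mult}, \eqref{eq:kernel} and Proposition~\ref{prop:powers},
\begin{equation}\label{eq:weyl}
 \sum_{\rho\ne1}\frac{a_s(\rho)}{a_s(1)}\,|\nu(\Tr\rho)|\ll\theta\,s^{g/2+1}\qquad(1\le s\le1/\theta).
\end{equation}

\emph{Smoothing.} For a continuous class function $\phi$ of mean zero,
\[
 \phi*p_s=\sum_{\rho\ne1}\frac{a_s(\rho)}{a_s(1)}\,\frac{\langle\phi,\Tr\rho\rangle}{\dim\rho}\,\Tr\rho.
\]
So \eqref{eq:weyl} gives $|\nu(\phi*p_s)|\ll\|\phi\|_\infty\,\theta s^{g/2+1}$.

Let $\mathcal E$ be the set of $1$-Lipschitz class functions of mean zero. It is uniformly bounded and stable under convolution with $p_s$. By \eqref{eq:kernel}, $\|f-f*p_s\|_\infty\ll s^{-1/2}$ for $f\in\mathcal E$. Put $D_s=\sup_{f\in\mathcal E}|\nu(f*p_s)|$. Then $D_1\ll\theta$. The identity
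\[
 f*p_{2s}=(f*p_{2s})*p_s+(f-f*p_s)*p_{2s}
\]
shows that $D_{2s}\le D_s+O(\theta s^{(g+1)/2})$ when $2s\le1/\theta$. So for every power of two $s\le1/\theta$ and every $f\in\mathcal E$,
\[
 |\nu(f)|\ll s^{-1/2}+\theta\,s^{(g+1)/2}.
\]
Take for $s$ the largest power of two not exceeding $\theta^{-2/(g+2)}$. Then $|\nu(f)|\ll\theta^{1/(g+2)}$.
\end{proof}

\appendix

\section{Generic vanishing over a base}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:GL}]
Write $S=\Gm^e$, and let $w\colon S\times Y\hookrightarrow(\bbP^1)^e\times Y$ be the inclusion. Call $K$ \emph{good} if $w_!K_\chi\to w_*K_\chi$ is an isomorphism for $\chi$ outside finitely many walls. It suffices to show that every $K$ is good.

The good complexes form a triangulated subcategory closed under direct summands. Let $Z\subseteq S\times Y$ be closed and irreducible, and let $\cF$ be lisse on a dense open subset of $Z$. By noetherian induction, it suffices to find a good complex supported on $Z$ that has $\cF$ as a direct summand over a dense open subset.

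Let $\overline Z$ be the closure of $Z$ in $(\bbP^1)^e\times Y$. Normalize $\overline Z$ in a finite extension of its function field that trivializes the reduction of a lattice in $\cF$, and apply de Jong's theorem \cite[Th.~4.1]{dJ96}. We obtain an alteration $f\colon Z'\to\overline Z$ with $Z'$ smooth, and a strict normal crossings divisor $D\subseteq Z'$ containing $D'=f^{-1}(\overline Z\setminus Z)$. On $Z'\setminus D$ the sheaf $f^*\cF$ is defined and lisse. It has pro-$\ell$ monodromy, and so is tame.

Let $K'$ be the direct image of $f^*\cF$ under $Z'\setminus D\to Z$. Over a dense open subset, $\cF$ is a direct summand of $K'$, by the trace map. By proper base change, $w_*K'_\chi$ vanishes on the boundary as soon as the direct image of $f^*\cF_\chi$ under $Z'\setminus D\hookrightarrow Z'$ vanishes on $D'$.

The set $D'$ is the support of a Cartier divisor, so it is a union of components $D_b$ of $D$. The orders of the coordinates of $S$ along $D_b$ form a nonzero vector $v_b\in\bbZ^e$. By Abhyankar's lemma, the stalk of the direct image at a point of $D_b$ is the cohomology of the local tame fundamental group. That group is abelian and contains the monodromy $\tau_b$ around $D_b$. So the stalk vanishes if $\tau_b$ does not have the eigenvalue $1$ on $f^*\cF_\chi$. This holds when $\chi(v_b)\lambda\ne1$ for each eigenvalue $\lambda$ of $\tau_b$ on $f^*\cF$. These conditions exclude finitely many walls, so $K'$ is good.
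\end{proof}

\begin{thebibliography}{BBDG18}

\bibitem[BS26]{BS26} A.~Bah and K.~V.~Shuddhodan, \emph{Uniform stratified vanishing and equidistribution on $\Gm^d$}, arXiv:2608.00304.

\bibitem[Bei87]{Bei87} A.~Beilinson, \emph{On the derived category of perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem[BBDG18]{BBDG18} A.~Beilinson, J.~Bernstein, P.~Deligne and O.~Gabber, \emph{Faisceaux pervers}, Ast\'erisque 100, 2nd ed., 2018.

\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[Del80]{Del80} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[EK21]{EK21} H.~Esnault and M.~Kerz, \emph{\'Etale cohomology of rank one $\ell$-adic local systems in positive characteristic}, Selecta Math. 27 (2021).

\bibitem[FFK21]{FFK21} A.~Forey, J.~Fres\'an and E.~Kowalski, \emph{Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution}, arXiv:2109.11961.

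\bibitem[GL96]{GL96} O.~Gabber and F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).

\bibitem[Kat01]{Kat01} N.~M.~Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001).

\bibitem[Kat12]{Kat12} N.~M.~Katz, \emph{Convolution and equidistribution}, Ann. of Math. Studies 180, Princeton Univ. Press, 2012.

\bibitem[KL85]{KL85} N.~M.~Katz and G.~Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).

\bibitem[KU25]{KU25} E.~Kowalski and T.~Untrau, \emph{Wasserstein metrics and quantitative equidistribution of exponential sums over finite fields}, arXiv:2505.22059.

\bibitem[LMW18]{LMW18} Y.~Liu, L.~Maxim and B.~Wang, \emph{Perverse sheaves on semi-abelian varieties}, arXiv:1804.05014.

\bibitem[RS26]{RS26} A.~Roy Choudhury and K.~V.~Shuddhodan, \emph{Artin vanishing along the $\ell$-adic tower of an abelian variety}, arXiv:2609.35404.

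\bibitem[Sai17a]{Sai17a} T.~Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. 207 (2017).

\bibitem[Sai17b]{Sai17b} T.~Saito, \emph{Characteristic cycle of the external product of constructible sheaves}, Manuscripta Math. 154 (2017).

\bibitem[SFFK23]{SFFK23} W.~Sawin, with A.~Forey, J.~Fres\'an and E.~Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023).

\bibitem[UYZ20]{UYZ20} N.~Umezaki, E.~Yang and Y.~Zhao, \emph{Characteristic class and the $\varepsilon$-factor of an \'etale sheaf}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[Zur26]{Zur26} B.~Zurbuchen, \emph{Equidistribution for Tannakian monodromy groups}, arXiv:2602.21878.

\end{thebibliography}

\end{document}
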